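\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dd}{\,d\sigma\,d\sigma}

\title[Isoperimetric inequalities for shell interactions]{Isoperimetric inequalities with prescribed area or volume for electrostatic shell interactions for Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81Q10, Secondary 35Q40, 49Q10.}
\keywords{Dirac operator, shell interaction, isoperimetric inequality, Kerzman--Stein operator.}

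\begin{document}

\begin{abstract}
Let $H$ be the free Dirac operator of mass $m>0$ in $\R^3$ and $V_\lambda$ the electrostatic shell potential of strength $\lambda$ on the boundary of a bounded smooth domain. Arrizabalaga, Mas and Vega proved that the ball minimizes the range of $\lambda$ for which $H+V_\lambda$ has eigenvalues in $(-m,m)$ when the ratio of area to capacity is fixed and not too small. We remove the size restriction, add a stability term, and show that the ratio of volume to area can be fixed instead. We then prescribe only the area, or only the volume, and find a critical mass, positive and finite. Below it the ball is the unique minimizer among all bounded smooth domains, and above it the ball is not a minimizer. For fixed area and small mass, the ball is also optimal at each energy of the gap separately.
\end{abstract}

\maketitle

\section{Introduction}
This article is about the influence of the shape of a charged shell on its ability to bind a relativistic particle. For $m>0$, let $H=-i\alpha\cdot\nabla+m\beta$ be the free Dirac operator in $\R^3$, where
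$$\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},$$
and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. By a \emph{domain} we always mean a bounded connected open set $\Omega\subset\R^3$ with $C^\infty$ boundary; the boundary may be disconnected. We write $\sigma$ for its surface measure and $N$ for the outer unit normal. The electrostatic shell potential is
$$V_\lambda(\varphi)=\frac\lambda2(\varphi_++\varphi_-)\sigma,$$
where $\varphi_\pm$ are the two traces of $\varphi$ on $\partial\Omega$. For real $\lambda\neq\pm2$, $H+V_\lambda$ denotes the self-adjoint operator constructed in \cite{AMV1}; see also \cite{BEHL}.

Call $\lambda\in\R\setminus\{0,\pm2\}$ \emph{admissible} if $H+V_\lambda$ has an eigenvalue in $(-m,m)$, and set
$$\lambda_\Omega=\sup\{|\lambda|:\lambda\text{ admissible}\}.$$
Then $2<\lambda_\Omega<\infty$ and the corresponding infimum is $4/\lambda_\Omega$ (see \cite{AMV2,AMV3} or Proposition \ref{BS} below). So each lower bound for $\lambda_\Omega$ is also an upper bound for the infimum, and the exclusion of $\pm2$ affects neither. For a ball of radius $R$ one has $\lambda_\Omega=\Lambda(mR)$, where
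$$\Lambda(t)=4\Big(t+\sqrt{t^2+1/4}\Big).$$

Let $\Capa$ be the Newtonian capacity, normalized to be $4\pi$ on the unit ball. Arrizabalaga, Mas and Vega \cite[Theorem 1.1]{AMV3} proved that
\begin{equation}\label{old}
\lambda_\Omega\geq\Lambda\Big(m\frac{\Area(\partial\Omega)}{\Capa(\Omega)}\Big)
\qquad\text{provided that}\qquad m\frac{\Area(\partial\Omega)}{\Capa(\Omega)}>\frac1{4\sqrt2},
\end{equation}
with equality only for balls. The proviso is weakened, but not removed, in \cite[Remark 4.5]{AMV3}. In \cite[Section 5.2]{AMV3} they raise the question of bounds in terms of area and volume only, and give one for the product $\lambda_\Omega\Capa(\Omega)$. We know of no later improvement of \eqref{old}. Related work concerns the spherical shell \cite{MP} and Faber--Krahn problems for Dirac operators confined to a domain \cite{AMSV,AQ}.

Our first result has no proviso and contains a sharp bound for $\lambda_\Omega$ itself in terms of area and volume. Let $\bar x$ be the barycenter of $\sigma$, and put
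\begin{equation}\label{geom}
\begin{gathered}
A=\Area(\partial\Omega),\qquad D=\operatorname{diam}(\Omega),\qquad \rho=\frac{3\Vol(\Omega)}{A},\\
\delta=\Big(\int|x-\bar x-\rho N(x)|^2\,d\sigma(x)\Big)^{1/2}.
\end{gathered}
\end{equation}
If $\delta=0$ then $\partial\Omega$ lies on a sphere. Thus $\delta$ vanishes exactly for balls.

\begin{theorem}\label{T1}
Let $m>0$, let $\Omega$ be a domain, and set
$$r_\Omega=\max\Big\{\frac{\Area(\partial\Omega)}{\Capa(\Omega)},\ \frac{3\Vol(\Omega)}{\Area(\partial\Omega)}\Big\}.$$
Then $\lambda_\Omega\geq\Lambda(mr_\Omega)$, with equality if and only if $\Omega$ is a ball. More precisely,
\begin{equation}\label{stab}
\Big(\frac{\lambda_\Omega}4-\frac1{\lambda_\Omega}\Big)^2\geq4m^2r_\Omega^2+\frac{A\,\delta^2}{256\pi^2D^6}.
\end{equation}
\end{theorem}

A true isoperimetric inequality should compare $\Omega$ with the ball of the same area, or of the same volume, and the known evidence points against one. For the Schr\"odinger operator with a $\delta$-interaction, the critical coupling is the inverse of the norm of the single layer operator $K$. Exner and Fraas \cite{EF} showed that at fixed area the sphere is extremal under small radial deformations, but not globally. The area and volume constraints are set aside in \cite[Section 5.1]{AMV3} because $\|K\|$ has no minimizer under them. Our main result is that, for the Dirac operator, the answer depends on the size of $\Omega$ relative to $1/m$.

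\begin{theorem}\label{T2}
Let $R(\Omega)$ denote either one of the two radii
$$\Big(\frac{\Area(\partial\Omega)}{4\pi}\Big)^{1/2},\qquad\Big(\frac{3\Vol(\Omega)}{4\pi}\Big)^{1/3}.$$
There is a number $t_*\in(0,1/2]$, depending only on this choice, such that the following hold for all $m,R>0$.
\begin{itemize}
\item[$(i)$] If $mR\leq t_*$, then every domain with $R(\Omega)=R$ satisfies
$$\lambda_\Omega\geq4\Big(mR+\sqrt{m^2R^2+1/4}\Big).$$
If $mR<t_*$, equality holds if and only if $\Omega$ is a ball.
\item[$(ii)$] If $mR>t_*$, this inequality fails for some domain with $R(\Omega)=R$.
\end{itemize}
\end{theorem}

Part $(i)$ assumes no convexity, no bound on curvature or genus, and no closeness to a ball. We deduce it from a statement about each single energy $a\in(-m,m)$. Define
$$\lambda_\Omega(a)=\sup\big(\{2\}\cup\{\lambda>2:\ker(H+V_\lambda-a)\neq0\}\big).$$
When $\lambda_\Omega(a)>2$, the weakest attractive coupling having $a$ as an eigenvalue is $-4/\lambda_\Omega(a)$.

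\begin{theorem}\label{T3}
There is an absolute constant $t_0>0$ with the following property. Let $\Omega$ be a domain with $\Area(\partial\Omega)=4\pi R^2$, let $B_R$ be a ball of radius $R$, and assume that $mR\leq t_0$. Then
$$\lambda_\Omega(a)\geq\lambda_{B_R}(a)\qquad\text{for all }a\in(-m,m).$$
If $\lambda_{B_R}(a)>2$, which is the case for all $a>-m/3$, equality holds only if $\Omega$ is a ball.
\end{theorem}

The constant $t_0$ comes from a compactness argument. We obtain no numerical lower bound for it or for $t_*$.

The proofs have three steps. First, we replace the inequality of \cite[Theorem 4.3]{AMV3}, which is quadratic in $1/\lambda$, by a linear eigenvalue problem for a compact operator. It gives
$$\frac{\lambda_\Omega}4-\frac1{\lambda_\Omega}=\|2mK+Q\|,$$
where $Q$ is a scale invariant operator of Kerzman--Stein type \cite{KS}, known to vanish only for balls \cite{HMMPT}. Second, an integral identity shows that $Q$ acts on constant spinors with size at least a multiple of $\delta$. This settles all equality cases without the symmetry theorem of Reichel \cite{Re} used in \cite{AMV3}. At fixed area and small mass it produces a gain of order $\delta^2/m$, against a loss of order $m\delta^2$, as long as $D$ and $1/\rho$ are bounded. Third, we prove that $D$ and $1/\rho$ are bounded when $\|Q\|$ is small. This is the only step that uses connectedness. It is in the spirit of Semmes' work \cite{Se} on surfaces with almost orthogonal Hardy spaces, although our proof is direct.

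Section \ref{s2} lists the known facts that we use. Sections \ref{s3} and \ref{s4} contain the first two steps. Section \ref{s5} contains the third step and the proofs of the theorems.

\section{Preliminaries}\label{s2}
\subsection{Pauli matrices and quaternions}
For $v\in\R^3$ write $[v]=\sum_jv_j\sigma_j$, so that $[u][v]=u\cdot v+i[u\times v]$. Put $\nu=[N]$; then $\nu^*=\nu$ and $\nu^2=1$. On $2\times2$ matrices we use the product $(X,Y)=\frac12\operatorname{tr}(Y^*X)$ and its norm $|X|$. This product is real on the algebra of quaternions
$$\HH=\{s+i[v]:s\in\R,\ v\in\R^3\},$$
and on $\HH$ the norm $|X|$ equals the operator norm.

An operator on $L^2(\sigma)^2$ acts on matrix-valued functions column by column, with the same norm and spectrum. For such functions we set $\langle F,G\rangle=\int(F,G)\,d\sigma$, and $I$ denotes the constant function $I_2$. In double integrals the variables are $x$ and $y$, and we abbreviate $z=x-y$, $\hat z=z/|z|$, $N_x=N(x)$.

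\subsection{Boundary integral operators}
For $a\in[-m,m]$ let $\kappa=\sqrt{m^2-a^2}$ and
$$k_\kappa(r)=\frac{e^{-\kappa r}}{4\pi r},\qquad\omega_\kappa(r)=\frac{e^{-\kappa r}(1+\kappa r)}{4\pi r^3}.$$
The function $\omega_\kappa(r)$ decreases in both $r$ and $\kappa$. Let $K^a$ and $W^a$ be the operators on $L^2(\sigma)^2$ with kernels $k_\kappa(|z|)$ and $i\omega_\kappa(|z|)[z]$, the second as a principal value. The operators $K=K^m$ and $W=W^m$ do not depend on $m$. On $L^2(\sigma)^4$ set
$$C^a=\begin{pmatrix}(a+m)K^a&W^a\\W^a&(a-m)K^a\end{pmatrix},\qquad J=\begin{pmatrix}0&\nu\\ \nu&0\end{pmatrix}.$$
The next lemma collects Lemmas 2.2 and 4.1, Proposition 3.1, and the inequality $\partial_aC^a\geq0$ from the proof of Lemma 3.2, all in \cite{AMV3}.

\begin{lemma}\label{known}
For $a\in[-m,m]$, the operators $K^a$, $W^a$, $C^a$ are bounded and self-adjoint, and $K^a\geq0$. Moreover:
\begin{itemize}
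\item[$(i)$] $(C^aJ)^2=-1/4$ and $(\nu W)^2=-1/4$;
\item[$(ii)$] for $|a|<m$ and $\lambda\neq0,\pm2$, $\ker(H+V_\lambda-a)\neq0$ if and only if $\ker(C^a+1/\lambda)\neq0$;
\item[$(iii)$] $C^a\leq C^{a'}$ for $-m<a\leq a'<m$.
\end{itemize}
\end{lemma}

The kernels of $K^a-K$ and $W^a-W$ are bounded and depend continuously on $a$ in the uniform norm. Hence $a\mapsto C^a$ is norm continuous on $[-m,m]$, and $(iii)$ extends to the endpoints. From $0\leq1-e^{-t}(1+t)\leq t^2/2$ we also get
\begin{equation}\label{Wdiff}
\|W^a-W\|\leq\kappa^2A/(8\pi).
\end{equation}

\section{A compact Birman--Schwinger principle}\label{s3}
Define the self-adjoint operators
$$L^a=(m+a)K^a-(m-a)\nu K^a\nu,\qquad Q^a=\nu W^a+W^a\nu,\qquad T^a=L^a+Q^a,$$
and put $Q=Q^m$. The kernel of $Q^a$ is $i\omega_\kappa(|z|)b(x,y)$, where
\begin{equation}\label{b}
b(x,y)=[N_x][z]+[z][N_y]=(N_x+N_y)\cdot z+i[(N_x-N_y)\times z]\in\HH.
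\end{equation}
Smoothness of $\partial\Omega$ gives $b=O(|z|^2)$. So $T^a$ has a weakly singular kernel and is compact. Set
$$\mu_\Omega(a)=\max\spec T^a\geq0,\qquad\tau(\lambda)=\frac\lambda4-\frac1\lambda.$$
The function $\tau$ is odd and increases on $(0,\infty)$. It satisfies $\tau(2)=0$, $\tau(-4/\lambda)=\tau(\lambda)$ and $\tau(\Lambda(t))=2t$. The number $\mu_\Omega(a)$ is invariant under translations and under the scaling $(\Omega,m,a)\mapsto(s\Omega,m/s,a/s)$.

The antiunitary map $f\mapsto\sigma_2\bar f$ anticommutes with $i$ and with every $[v]$, so it commutes with $\HH$. It therefore commutes with $L^a$ and anticommutes with $Q^a$. In particular,
\begin{equation}\label{sym}
L^a+Q^a\text{ and }L^a-Q^a\text{ are antiunitarily equivalent},\qquad\max\spec Q=\|Q\|.
\end{equation}

\begin{proposition}\label{BS}
For $|a|<m$ and $\lambda\neq0,\pm2$, $a$ is an eigenvalue of $H+V_\lambda$ if and only if $\tau(\lambda)$ is an eigenvalue of $T^a$. Furthermore,
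$$\tau(\lambda_\Omega(a))=\mu_\Omega(a),\qquad\tau(\lambda_\Omega)=\mu_\Omega(m)=\|2mK+Q\|>0,$$
and $\inf\{|\lambda|:\lambda\text{ admissible}\}=4/\lambda_\Omega$.
\end{proposition}

\begin{proof}
Let $a\in[-m,m]$ and $C=C^a$. By Lemma \ref{known}$(i)$, $JCJ=-\frac14C^{-1}$. Hence $S=C+JCJ=C-\frac14C^{-1}$ satisfies
$$S-\tau(\lambda)=C^{-1}\Big(C+\frac1\lambda\Big)\Big(C-\frac\lambda4\Big),\qquad
J\Big(C-\frac\lambda4\Big)J=-\frac\lambda4C^{-1}\Big(C+\frac1\lambda\Big).$$
So $S-\tau(\lambda)$ is injective exactly when $C+1/\lambda$ is. Multiplying out the blocks,
$$S\binom f{\pm\nu f}=\binom{(L^a\pm Q^a)f}{\pm\nu(L^a\pm Q^a)f}.$$
Thus $S$ is unitarily equivalent to $(L^a+Q^a)\oplus(L^a-Q^a)$. By \eqref{sym}, $S$ and $T^a$ have the same spectrum and the same eigenvalues. Lemma \ref{known}$(ii)$ now gives the first assertion, and the formula for $\lambda_\Omega(a)$ follows by compactness of $T^a$.

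The spectrum of $C$ is invariant under $c\mapsto-1/(4c)$. Therefore $c(a)=\max\spec C^a$ is positive and $\mu_\Omega(a)=c(a)-1/(4c(a))$. It follows that $\mu_\Omega$ is continuous and nondecreasing on $[-m,m]$. Since $\nu T^a\nu=-(L^{-a}-Q^{-a})$, we obtain
$$\spec T^a\subset[-\mu_\Omega(-a),\mu_\Omega(a)]\subset[-\mu_\Omega(m),\mu_\Omega(m)].$$
In particular $\mu_\Omega(m)=\|2mK\pm Q\|\geq2m\|K\|>0$. Let $\lambda_*>2$ solve $\tau(\lambda_*)=\mu_\Omega(m)$. Every admissible $\lambda$ has $|\tau(\lambda)|\leq\tau(\lambda_*)$, that is, $4/\lambda_*\leq|\lambda|\leq\lambda_*$. For $a$ close to $m$ we have $\mu_\Omega(a)>0$, so $\lambda_\Omega(a)$ and $-4/\lambda_\Omega(a)$ are admissible. They tend to $\lambda_*$ and $-4/\lambda_*$ as $a\to m$.
\end{proof}

\section{Quadratic forms}\label{s4}
In this section we assume $\bar x=0$. We study the mean and the variance of $T^a$ on constants,
$$q_\Omega(a)=\frac1A\langle T^aI,I\rangle,\qquad v_\Omega(a)=\frac1A\|(T^a-q_\Omega(a))I\|^2.$$
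The function $(b,I_2)=(N_x+N_y)\cdot z$ is antisymmetric in $x,y$. Hence $\langle Q^aI,I\rangle=0$ and
\begin{equation}\label{q}
A\,q_\Omega(a)=\iint k_\kappa(|z|)\big((m+a)-(m-a)N_x\cdot N_y\big)\dd.
\end{equation}
We also note that, by \eqref{b},
\begin{equation}\label{b2}
\frac{|b|^2}{2|z|^2}=1-N_x\cdot N_y+2(N_x\cdot\hat z)(N_y\cdot\hat z).
\end{equation}

\subsection{The variance}
Define the $\HH$-valued function $h(x)=[N_x][x]-\rho$. Since $|h(x)|=|x-\rho N_x|$, we have $\|h\|=\delta$.

\begin{lemma}\label{var}
For $a\in[-m,m]$ and every real-valued $f\in L^2(\sigma)$,
\begin{equation}\label{key}
\langle Q^a(fI),fh\rangle=\frac i4\iint\omega_\kappa(|z|)\,|b|^2f(x)f(y)\dd.
\end{equation}
Moreover,
\begin{equation}\label{varb}
\iint|b|^2\dd\geq A\delta^2\qquad\text{and}\qquad v_\Omega(a)\geq\frac1{16}\,\omega_\kappa(D)^2A\,\delta^2.
\end{equation}
\end{lemma}

\begin{proof}
The product rule for Pauli matrices gives
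$$(b(x,y),h(x))=x\cdot u(x,y)-\rho(N_x+N_y)\cdot z,$$
where $u=(1-N_x\cdot N_y)z+(N_y\cdot z)N_x+(N_x\cdot z)N_y$. Both $u$ and $(N_x+N_y)\cdot z$ change sign when $x$ and $y$ are exchanged. By \eqref{b2},
$$(b(x,y),h(x))+(b(y,x),h(y))=z\cdot u=\tfrac12|b|^2.$$
Multiplying by $\frac i2\omega_\kappa(|z|)f(x)f(y)$ and integrating gives \eqref{key}. The integrals converge absolutely because $\omega_\kappa|b|=O(1/|z|)$.

We have $\int y\,d\sigma=0$, $\int N\,d\sigma=0$ and, by the divergence theorem, $\int[y][N_y]\,d\sigma=3\Vol(\Omega)$. Hence $\int b(x,y)\,d\sigma(y)=A\,h(x)$. The Cauchy--Schwarz inequality gives the first bound in \eqref{varb}.

Finally, $(L^a-q_\Omega(a))I$ is $\HH$-valued, so its product with $h$ is real. By \eqref{key} with $f=1$,
$$\sqrt{A\,v_\Omega(a)}\;\delta\geq\operatorname{Im}\langle(T^a-q_\Omega(a))I,h\rangle
=\frac14\iint\omega_\kappa(|z|)|b|^2\dd\geq\frac14\omega_\kappa(D)A\delta^2.\qedhere$$
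\end{proof}

\subsection{The mean}
For $s\geq0$ let $Y_s(\Omega)=\int_\Omega\int_\Omega k_s(|z|)\,dx\,dy$. The next lemma compares $N_x$ with the mirror image of $N_y$. This device is borrowed from proofs of the planar isoperimetric inequality by Banchoff and Pohl \cite{BP} and H\'elein \cite{He}. For other uses of chord integrals to bound Coulomb energies, see \cite{CR}.

\begin{lemma}\label{chord}
For $\kappa\geq0$,
\begin{align}
\iint k_\kappa(|z|)N_x\cdot N_y\dd&=\Vol(\Omega)-\kappa^2Y_\kappa(\Omega),\label{c1}\\
\iint k_\kappa(|z|)\dd&\geq3\Vol(\Omega)-\frac{\kappa A^2}{4\pi}+\kappa^2Y_\kappa(\Omega)+4\kappa\int_0^\kappa Y_s(\Omega)\,ds.\label{c2}
\end{align}
For balls, equality holds in \eqref{c2}.
\end{lemma}

\begin{proof}
Write $r=|z|$ and $F=G(r)/(4\pi r)$, with $G$ smooth on $[0,\infty)$. Let $M(z)$ be one of the matrices $FI_3$ and $F(I_3-2\hat z\otimes\hat z)$. Their divergences are, respectively,
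$$\frac{rG'-G}{4\pi r^2}\,\hat z\qquad\text{and}\qquad-\frac{rG'+3G}{4\pi r^2}\,\hat z.$$
For $x\in\partial\Omega$ we have $\int M(z)N_y\,d\sigma(y)=-\int_\Omega(\dive M)(z)\,dy$, since $M=O(1/r)$ produces no term at the singularity. Multiply by $N_x$, integrate in $x$, and apply Fubini's theorem. Then use the divergence theorem in $x$ for fixed $y\in\Omega$, where the singularity does contribute. The results are
\begin{align*}
\iint F\,N_x\cdot N_y\dd&=G(0)\Vol(\Omega)-\int_\Omega\int_\Omega\frac{G''}{4\pi r}\,dx\,dy,\\
\iint F\Big(1-\frac{|b|^2}{2r^2}\Big)\dd&=3G(0)\Vol(\Omega)+\int_\Omega\int_\Omega\frac{rG''+4G'}{4\pi r^2}\,dx\,dy,
\end{align*}
where we used \eqref{b2}. The first identity with $G=e^{-\kappa r}$ is \eqref{c1}. In the second take $G=e^{-\kappa r}+\kappa r$. Then $F=k_\kappa+\kappa/(4\pi)>0$ and
$$\frac{rG''+4G'}{4\pi r^2}=\kappa^2k_\kappa(r)+4\kappa\int_0^\kappa k_s(r)\,ds.$$
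Dropping the term with $|b|^2$, which vanishes on a sphere by \eqref{b}, gives \eqref{c2}.
\end{proof}

From now on $B$ is the unit ball centered at the origin.

\begin{lemma}\label{mean}
If $A=4\pi$ and $\kappa\leq1/3$, then $q_\Omega(a)\geq q_B(a)-m\delta^2/\rho^2$.
\end{lemma}

\begin{proof}
We use the oscillation of the normal as in Fusco and Julin \cite{FJ}. With $\hat x=x/|x|$, set $\eta=\int(1-\hat x\cdot N)\,d\sigma=\frac12\int|\hat x-N|^2\,d\sigma$. Since $|\hat x-x/\rho|\leq|N-x/\rho|$, the triangle inequality gives $\eta\leq2\delta^2/\rho^2$.

Let $g=\chi_B-\chi_\Omega$. Then $g\geq0$ in $B$, $g\leq0$ outside $B$, and $\int g\,dx\geq0$ by the classical isoperimetric inequality. As $\dive\hat x=2/|x|$ and $A=4\pi$,
\begin{equation}\label{g}
0\leq\Vol(B)-\Vol(\Omega)=\int g\,dx\leq\int\frac g{|x|}\,dx=\frac\eta2.
\end{equation}
The function $U=k_s(|\cdot|)*\chi_B$ is radial and positive, with $-\Delta U=\chi_B-s^2U\leq\chi_B$. Hence $-U'(r)\leq1/(3r^2)$. Also $U(1)\leq1/3$, by comparison with $s=0$. So $U(r)-1/(3r)$ is nondecreasing and is nonpositive at $r=1$. It follows that
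$$\int g\Big(U-\frac1{3|x|}\Big)dx\leq\Big(U(1)-\frac13\Big)\int g\,dx\leq0,$$
and thus $\int gU\,dx\leq\eta/6$. The kernel $k_s$ is positive definite, so
\begin{equation}\label{Y}
Y_s(\Omega)\geq Y_s(B)-2\int gU\,dx\geq Y_s(B)-\eta/3.
\end{equation}
By \eqref{q} and Lemma \ref{chord},
$$4\pi q_\Omega(a)\geq(2m+4a)\Vol(\Omega)+2m\kappa^2Y_\kappa(\Omega)+4(m+a)\kappa\Big(\int_0^\kappa Y_s(\Omega)\,ds-\pi\Big),$$
with equality for $B$. Using \eqref{g} and \eqref{Y}, we conclude that
$$4\pi\big(q_B(a)-q_\Omega(a)\big)\leq3m\eta+\tfrac{10}3m\kappa^2\eta\leq4m\eta\leq8m\delta^2/\rho^2.\qedhere$$
\end{proof}

\begin{lemma}\label{ball}
If $\kappa\leq1/3$, then $\mu_B(a)=\max\{0,q_B(a)\}\leq2m$, and $q_B(a)>0$ for $a>-m/3$. Also, $\mu_B(m)=2m$ for every $m>0$.
\end{lemma}

\begin{proof}
On the unit sphere $Q^a=0$, and $K^a$ multiplies spherical harmonics of degree $l$ by a number $d_l>0$. Separation of variables and the jump relation for the single layer potential give
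$$\frac1{d_l}=\min\Big\{\int_0^\infty\big(r^2u'^2+(l(l+1)+\kappa^2r^2)u^2\big)dr:\ u(1)=1,\ u(\infty)=0\Big\}.$$
Thus $d_l$ decreases in $l$. For $\kappa=0$ the minimizer is $\min\{r^l,r^{-l-1}\}$. Using it as a competitor, we get for $l\geq1$
$$2l+1\leq\frac1{d_l}\leq2l+1+\kappa^2\Big(\frac1{2l+3}+\frac1{2l-1}\Big)\leq2l+2.$$
Direct integration gives $d_0=\int_0^1e^{-2\kappa t}\,dt\in[2/3,1]$. Consequently
$$d_1/d_0\leq1/2\leq d_{l\pm1}/d_l\qquad\text{for }l\geq1.$$

The spherical spinors form an orthonormal basis of $L^2(\sigma)^2$ in which each element $\psi$ has some degree $l$ and $\nu\psi$ has degree $l\pm1$ \cite[Section 4.6.4]{Th}. So the eigenvalues of $T^a$ are $(m+a)d_l-(m-a)d_{l\pm1}$. For $l=0$ only the plus sign occurs, and the eigenvalue is $q_B(a)$. For $l\geq1$ it is at most $(d_l/d_0)q_B(a)\leq\max\{0,q_B(a)\}$. Finally, $d_0(m+3a)/2\leq q_B(a)\leq2m$, and $d_0=1$ when $a=m$.
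\end{proof}

\section{Isoperimetric inequalities}\label{s5}
\subsection{Capacity and the ratio of volume to area}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $E=\iint k_0(|z|)\dd$. Since $1/\Capa(\Omega)$ is the least $k_0$-energy of a probability measure on $\overline\Omega$, we have $E\geq A^2/\Capa(\Omega)$, as in \cite{EF,AMV3}. By \eqref{c2} with $\kappa=0$, also $E\geq3\Vol(\Omega)$. Hence $q_\Omega(m)=2mE/A\geq2mr_\Omega$. Proposition \ref{BS} gives
$$\tau(\lambda_\Omega)^2=\|T^m\|^2\geq\frac1A\|T^mI\|^2=q_\Omega(m)^2+v_\Omega(m),$$
and \eqref{stab} follows from \eqref{varb}. Thus $\lambda_\Omega\geq\Lambda(mr_\Omega)$, strictly unless $\delta=0$. For a ball of radius $R$ we have $r_\Omega=R$, and $\tau(\lambda_\Omega)=2mR$ by Lemma \ref{ball} and scaling.
\end{proof}

\subsection{Domains for which $\|Q\|$ is small}
Below, $C,C_1,C_2$ and $c$ denote positive absolute constants. The first estimate in the next lemma is a form of the known fact that boundedness of a singular integral limits the growth of the measure; see \cite[Part III]{Da}.

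\begin{lemma}\label{local}
For every domain and every ball $B_r\subset\R^3$ of radius $r$,
$$\sigma(B_r)\leq C(1+\|Q\|)r^2,\qquad\iint_{B_r\times B_r}|b|^2\dd\leq C\|Q\|^2r^6.$$
\end{lemma}

\begin{proof}
By Lemma \ref{known}$(i)$, $W^2=W\nu Q+1/4$. Hence $\|W\|\leq\|Q\|+1/2$.

Fix $\zeta\in C_c^\infty(\R^3)$ equal to $1$ for $|z|\leq2$. Let $\psi_0(z)=|z|^3\zeta(z)$ and $\psi_j(z)=|z|z_j\zeta(z)$ for $j=1,2,3$. Each is a cutoff of a function that is smooth away from $0$ and homogeneous of degree at least $2$. So $\psi_j(z)=\int e^{i\xi\cdot z}g_j(\xi)\,d\xi$ with $|g_j(\xi)|\leq C(1+|\xi|)^{-5}$ and $\int g_j=\psi_j(0)=0$.

Let $U_\xi$ be multiplication by $e^{i\xi\cdot x/r}$. If $P\in\{W,Q\}$ has kernel $p$, then
$$P_j=\int g_j(\xi)\,(U_\xi PU_\xi^*-P)\,d\xi$$
has norm at most $C\|P\|$ and kernel $\psi_j(z/r)p(x,y)$. Fubini's theorem applies here because the operator in parentheses has a kernel of size $O(|\xi|/(r|z|))$.

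On $B_r\times B_r$, the kernel of $\sum_{j=1}^3\sigma_jW_j$ is the constant $i/(4\pi r^2)$. Testing on a constant spinor times $\chi_{B_r}$ gives $\sigma(B_r)\leq C\|W\|r^2$.

On $B_r\times B_r$, the kernel of $Q_0$ is $ib/(4\pi r^3)$. Since
$$b=[N_x][x]-[N_x][y]+[x][N_y]-[y][N_y],$$
the operator $\chi_{B_r}Q_0\chi_{B_r}$ has rank at most $8$. Its Hilbert--Schmidt norm is therefore at most $\sqrt8\,C\|Q\|$, which is the second estimate.
\end{proof}

\begin{proposition}\label{rigid}
There is $\varepsilon_0>0$ such that every domain with $A=4\pi$ and $\|Q\|\leq\varepsilon_0$ has $D\leq3$ and $\rho\geq1/2$.
\end{proposition}

\begin{proof}
Let $\Omega_n$ be domains for which $\|Q\|\to0$. Denote their surface measures by $\sigma^n$, their areas by $4\pi R_n^2$, and the other quantities in \eqref{geom} by $D_n,\rho_n$. It suffices to show that $\limsup D_n/R_n\leq2$ and $\rho_n/R_n\to1$ along a subsequence. These ratios and $\|Q\|$ are unchanged by translations and dilations. We pass to subsequences without further mention.

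\emph{Step 1: choice of scale.} Let $\Gamma_n$ be a component of $\partial\Omega_n$ containing a point where $x_1$ is maximal. By the Jordan--Brouwer theorem, the connected set $\Omega_n$ lies in the bounded component of $\R^3\setminus\Gamma_n$. So any open ball containing $\Gamma_n$ contains $\overline{\Omega_n}$. The number
$$\sup\{r>0:\ \sigma^n(B(x,s))\geq s^2\text{ for all }x\in\Gamma_n\text{ and }0<s\leq r\}$$
is positive by smoothness, since $\pi>1$, and it is finite. Dilate $\Omega_n$ to make it equal to $1$. After a translation, $0\in\Gamma_n$ and there are $s_n\in[1,2]$, $s_n\to s_*$, such that
\begin{equation}\label{dens}
\sigma^n(B(0,s_n))<s_n^2,\qquad\sigma^n(B(x,s))\geq s^2\quad\text{for }x\in\Gamma_n,\ 0<s<1.
\end{equation}

\emph{Step 2: passage to the limit.} By Lemma \ref{local}, $\sigma^n(B_r)\leq Cr^2$ for all balls. Hence the images of $\sigma^n$ under $x\mapsto(x,N_x)$ converge vaguely to a Radon measure $\mathcal V$ on $\R^3\times\mathbb S^2$. Its projection $\sigma^\infty$ on $\R^3$ is the vague limit of $\sigma^n$ and has no atoms. By compactness in $BV_{\rm loc}$, $\chi_{\Omega_n}\to\chi_{\Omega_\infty}$ in $L^1_{\rm loc}$ for some set $\Omega_\infty$. By \eqref{dens}, $\sigma^\infty(B(0,s_*))\leq s_*^2$, and every limit point of a sequence $x_n\in\Gamma_n$ belongs to $\operatorname{supp}\sigma^\infty$. In particular, $(0,e_0)\in\operatorname{supp}\mathcal V$ for some $e_0\in\mathbb S^2$.

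Formula \eqref{b} expresses $|b|^2$ as a continuous function of the two points and the two normals. The second estimate of Lemma \ref{local} shows that its integral against $\mathcal V\otimes\mathcal V$ is zero. So for all $(x,e),(y,e')\in\operatorname{supp}\mathcal V$,
\begin{equation}\label{refl}
(e+e')\cdot(x-y)=0,\qquad(e-e')\times(x-y)=0.
\end{equation}

\emph{Step 3: the limit is a sphere.} Take $(y,e')=(0,e_0)$ and $x\neq0$ in \eqref{refl}. This gives $e=e_0-2\gamma(x)x$, where $\gamma(x)=e_0\cdot x/|x|^2$. For $x,y\neq0$, \eqref{refl} then becomes
$$(\gamma(x)-\gamma(y))\,x\cdot y=0,\qquad(\gamma(x)-\gamma(y))\,x\times y=0.$$
Hence $\gamma$ is a constant on $\operatorname{supp}\sigma^\infty\setminus\{0\}$. So $\sigma^\infty$ is supported on the plane or sphere $\Sigma=\{x:e_0\cdot x=\gamma|x|^2\}$, and $e=e_0-2\gamma x$ holds $\mathcal V$-almost everywhere. Passing to the limit in $-\nabla\chi_{\Omega_n}=N\sigma^n$, we find
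$$-\nabla\chi_{\Omega_\infty}=(e_0-2\gamma x)\,\sigma^\infty,\qquad\text{with }|e_0-2\gamma x|=1\text{ on }\Sigma.$$
Thus $\chi_{\Omega_\infty}$ is constant on each side of $\Sigma$. The two constants differ because $\sigma^\infty\neq0$. It follows that $\sigma^\infty=|\nabla\chi_{\Omega_\infty}|$ is the surface measure of $\Sigma$. Since $0\in\Sigma$ and $\sigma^\infty(B(0,s_*))<\pi s_*^2$, $\Sigma$ is not a plane. Write $\Sigma=\partial B(p,r_0)$.

\emph{Step 4: nothing escapes to infinity.} Fix $r>r_0$. For large $n$, $\Gamma_n$ does not meet $\partial B(p,r)$, since otherwise this sphere would meet $\operatorname{supp}\sigma^\infty$. As $\Gamma_n$ is connected and contains $0\in\Sigma$, it lies in $B(p,r)$, and so does $\overline{\Omega_n}$. Therefore $\Omega_\infty=B(p,r_0)$ up to a null set, and the areas and volumes of $\Omega_n$ converge to those of this ball. So $R_n\to r_0$ and $\rho_n\to r_0$. Since $r>r_0$ was arbitrary, $\limsup D_n\leq2r_0$.
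\end{proof}

\subsection{Prescribed area or volume}

\begin{proposition}\label{small}
There is $t_0\in(0,1/3]$ such that, if $A=4\pi$, $m\leq t_0$ and $a\in[-m,m]$, then $\mu_\Omega(a)\geq\mu_B(a)$. If $\mu_B(a)>0$, equality holds only for balls.
\end{proposition}

\begin{proof}
Assume $\bar x=0$ and $m\leq1/3$, and abbreviate $\mu=\mu_\Omega(a)$, $q=q_\Omega(a)$. Since $\mu\geq0$, there is nothing to prove if $\mu_B(a)=0$. By Lemma \ref{ball}, it suffices to show that, for small $m$, the assumption
$$\mu\leq q_B(a)\leq2m$$
forces $\delta=0$.

Lemma \ref{local}, summed over dyadic annuli in $|z|\leq1$, and $A=4\pi$ give $\sup_x\int k_0(|z|)\,d\sigma(y)\leq C(1+\|Q\|)$. By Schur's test, the same bound holds for $\|K^a\|$. Together with \eqref{Wdiff}, this yields
$$\|T^a-Q\|\leq2m\|K^a\|+\kappa^2\leq C_1m(1+\|Q\|).$$
By \eqref{sym}, $\|Q\|=\max\spec Q\leq2m+C_1m(1+\|Q\|)$. So for $m\leq1/(2C_1)$,
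$$\|Q\|\leq C_2m\qquad\text{and}\qquad\|T^a\|\leq C_2m.$$
If also $C_2m\leq\varepsilon_0$, Proposition \ref{rigid} gives $D\leq3$ and $\rho\geq1/2$. Then Lemmas \ref{var} and \ref{mean} give
$$v_\Omega(a)\geq c\,\delta^2\qquad\text{and}\qquad0\leq\mu-q\leq q_B(a)-q\leq4m\delta^2.$$
The operator $(\mu-T^a)(T^a+\|T^a\|)$ is nonnegative. Testing it on $I$ gives the Bhatia--Davis bound \cite{BD} $v_\Omega(a)\leq(\mu-q)(q+\|T^a\|)$. Therefore
$$c\,\delta^2\leq8C_2m^2\delta^2,$$
and $\delta=0$ once $m^2<c/(8C_2)$. All the restrictions on $m$ are independent of $\Omega$ and $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Rescale to $R=1$, and combine Propositions \ref{BS} and \ref{small} with Lemma \ref{ball}.
\end{proof}

For large mass we use elongated surfaces, as in \cite{EF}. Here $Q$ must be controlled too.

\begin{lemma}\label{torus}
For $\ell\geq2$, let $\Omega_\ell$ be the set of points at distance less than $1$ from a circle of radius $\ell$. Its operators satisfy $\|K\|\leq C\log\ell$ and $\limsup_{\ell\to\infty}\|Q\|\leq1$.
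\end{lemma}

\begin{proof}
Uniformly in $\ell$ we have $\sigma(B_r)\leq C\min\{r^2,r\}$. Since $\partial\Omega_\ell$ has tangent unit balls on both sides, also $|b|\leq C\min\{|z|^2,|z|\}$. Schur's test gives the bound for $K$, as well as
$$\|Q\|\leq\sup_{x\in\partial\Omega_\ell}\int\frac{|b(x,y)|}{4\pi|z|^3}\,d\sigma(y).$$
The regions $|z|<1/M$ and $|z|>M$ contribute at most $C/M$ to this integral. For any points $x_\ell\in\partial\Omega_\ell$, suitable rigid motions take $x_\ell$ to $x=(1,0,0)$ and make the tori converge locally smoothly to the cylinder $y_1^2+y_2^2=1$. So the supremum converges to the same integral on the cylinder. For $y=(\cos\theta,\sin\theta,s)$ and $d=2\sin(\theta/2)$, \eqref{b} gives $|b|=d|s|$. The limit is therefore
$$\frac1{4\pi}\int_0^{2\pi}\int_\R\frac{d|s|}{(d^2+s^2)^{3/2}}\,ds\,d\theta=1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By scaling we may take $R=1$. Put $F_\Omega(s)=\|2K+sQ\|$ for $s\geq0$. By Proposition \ref{BS}, $\lambda_\Omega-\Lambda(m)$ has the sign of $F_\Omega(1/m)-2$. For the unit ball, $F_\Omega\equiv2$.

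We claim that $F_\Omega$ is strictly increasing if $\Omega$ is not a ball. The compact operator $K$ has a positive scalar kernel. By the Perron--Frobenius theorem, $\|K\|$ is an eigenvalue with a normalized scalar eigenfunction $f>0$. By \eqref{key} and \eqref{varb}, $Q(fI)\neq0$. Since $K(fI)$ takes values in $\HH$ and $Q(fI)$ in $i\HH$,
$$F_\Omega(s)^2\geq\|(2K+sQ)(fI)\|^2=4\|K\|^2+s^2\|Q(fI)\|^2>F_\Omega(0)^2\qquad\text{for }s>0.$$
As $F_\Omega$ is convex, the claim follows.

Let $\mathcal T$ be the set of $t>0$ such that $F_\Omega(1/t)\geq2$ for all domains with $R(\Omega)=1$. It is closed in $(0,\infty)$. By the claim, if $t\in\mathcal T$ and $0<t'<t$, then $t'\in\mathcal T$ and $F_\Omega(1/t')>2$ unless $\Omega$ is a ball. The theorem follows with $t_*=\max\mathcal T$ once we show that $t_0\in\mathcal T\subset(0,1/2]$.

Let $R(\Omega)=1$ and write $A=4\pi r^2$. Then $r=1$ for the area radius, and $r\geq1$ for the volume radius. Proposition \ref{small} with $a=m$, after scaling, gives $\|2K+(r/t_0)Q\|\geq2r$. Equivalently, $\|(2/r)K+Q/t_0\|\geq2$. The function $u\mapsto\|uK+Q/t_0\|$ is convex, and it is even by \eqref{sym}, so it is nondecreasing for $u\geq0$. Hence $F_\Omega(1/t_0)\geq2$, that is, $t_0\in\mathcal T$.

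Finally, $R(\Omega_\ell)\geq c\,\ell^{1/3}$ for both radii. By Lemma \ref{torus}, the domains $\Omega=\Omega_\ell/R(\Omega_\ell)$ satisfy
$$F_\Omega(1/t)\leq C\ell^{-1/3}\log\ell+\frac{1+o(1)}t\qquad\text{as }\ell\to\infty.$$
If $t>1/2$, this is less than $2$ for large $\ell$, so $t\notin\mathcal T$.
\end{proof}

\begin{remark}
Connectedness cannot be dropped from Theorem \ref{T2}$(i)$, however small the mass. For two unit balls whose distance tends to infinity, as in \cite[Section 5.1]{AMV3}, we have $\|2mK+Q\|\to2m$, while $R(\Omega)$ equals $2^{1/2}$ or $2^{1/3}$. Joining the balls by a thin tube barely changes $\|K\|$, but it forces $\|Q\|>\varepsilon_0$ by Proposition \ref{rigid}. This is why the splitting argument for $\|K\|$ does not carry over to $\lambda_\Omega$.
\end{remark}

\end{document}
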